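# A binary-tree proof of Vaccaro's non-lifting theorem for corona algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaccaro proved that the corona of a primitive, non-unital, σ-unital C\*-algebra contains $\aleph_1$ orthogonal positive elements, no uncountable set of which lifts to commuting multipliers. We give a short proof that uses neither transfinite recursion nor Kadison's transitivity theorem. The family is given by one formula and has $2^{\aleph_0}$ members. The same argument shows that, for σ-unital algebras, the conclusion holds exactly when the corona is noncommutative.

## 1. Introduction

For a non-unital C\*-algebra $A$, let $\pi\colon M(A)\to Q(A)=M(A)/A$ be the quotient map from the multiplier algebra onto the corona. Write $[a,b]=ab-ba$.

### Known results

Under the Continuum Hypothesis, Anderson [1] constructed an uncountable commuting family of projections in the Calkin algebra, no uncountable part of which lifts to commuting projections (see [3] for this formulation). Without that hypothesis, Farah and Wofsey [7, Theorem 5.35] constructed $\aleph_1$ orthogonal projections in the Calkin algebra, no uncountable set of which has a simultaneously diagonalizable lift; see also [6, Proposition 7.3]. Bice and Koszmider [3, Theorem 7] replaced "simultaneously diagonalizable" by "commuting". Vaccaro then proved the general result.

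**Theorem** (Vaccaro [9, Theorem 1.1 and Corollary 1.2]). *If $A$ is primitive, non-unital and σ-unital, then $Q(A)$ contains $\aleph_1$ pairwise orthogonal positive elements, no uncountable set of which lifts to commuting elements of $M(A)$. If $A$ has real rank zero, they can be chosen to be projections.*

The proofs in [3, 7, 9] all follow Luzin's construction of an almost disjoint family. The elements are built by a recursion of length $\omega_1$, and each new element is diagonalized against its predecessors. In [9] the recursion carries three inductive hypotheses. Each stage contains a further induction, which applies Kadison's transitivity theorem at every step.

### What is new

The main contribution is a direct proof, which also gives a stronger statement. Recall that $A$ is *prime* if $aAb\ne\{0\}$ for all nonzero $a,b\in A$. Primitive algebras are prime: in a faithful irreducible representation, choose $\xi$ with $b\xi\neq0$; then $Ab\xi$ is dense, so $a$ does not annihilate it.

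**Theorem 1.** *Let $A$ be a prime, non-unital, σ-unital C\*-algebra. There are positive contractions $a_x\in M(A)$, for $x\in\{0,1\}^{\mathbb N}$, with the following properties.*

1. *The elements $\pi(a_x)$ have norm one and are pairwise orthogonal. In particular, they are distinct.*
2. *If $U\subseteq\{0,1\}^{\mathbb N}$ is uncountable and $b_x\in M(A)$ is any lift of $\pi(a_x)$, for $x\in U$, then*
$$\sup_{x,y\in U}\|[b_x,b_y]\|\ge \tfrac12 .$$

*If $A$ has real rank zero, the $a_x$ can be chosen to be projections.*

Vaccaro's theorem follows by keeping any $\aleph_1$ of the indices. The constant $1/2$ is optimal, because positive contractions satisfy $\|[a,b]\|=\|[a-\frac12,b-\frac12]\|\le\frac12$.

The idea is to place two noncommuting positive elements at each node of the binary tree, with different nodes orthogonal. A branch collects the first element where it turns left and the second where it turns right. Two branches then fail to commute at the node where they split. In an uncountable set of branches, some pair splits so late that their perturbations from $A$ are negligible at that node.

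Section 2 is the whole proof for positive elements, and Section 3 treats projections. Section 4, which is not needed for Theorem 1, gives two further consequences. One settles a non-σ-unital case raised in [9]. The other determines exactly which σ-unital algebras satisfy the conclusion.

**Sources of the ideas.** Dividing a branch into its left and right turns is a standard construction in the theory of analytic gaps; see Todorcevic [8] and Avilés–Todorcevic [2, §4.1]. Here it replaces Luzin's recursion. The use of two projections at an angle of $45^\circ$, and of the pigeonhole principle on the perturbations, follows [3, 7, 9].

## 2. The proof

Besides continuous functional calculus, we use two textbook facts.

- A σ-unital C\*-algebra $A$ has a strictly positive element, that is, an $h\ge0$ with $hA$ dense in $A$.
- If $(m_n)$ is a bounded sequence in $M(A)$, and $(m_na)$ and $(m_n^*a)$ converge for a dense set of $a\in A$, then $(m_n)$ converges strictly in $M(A)$. Bounded strict limits respect products, positivity and norm bounds.

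### Step 1. A sequence of square-zero elements

We find $v_0,v_1,\ldots\in A$ such that:

- **(a)** $\|v_n\|=1$ and $v_n^2=0$;
- **(b)** the algebras $C^*(v_n)$ are pairwise orthogonal;
- **(c)** $\sum_n(\|v_na\|+\|v_n^*a\|)<\infty$ for a dense set of $a\in A$.

Let $h\in A$ be strictly positive. Its spectrum accumulates at $0$, since otherwise $\chi_{(0,\infty)}(h)$ would belong to $A$ and be a unit. So there are pairwise disjoint open intervals $I_k\subseteq(0,2^{-k})$, each meeting the spectrum. Put $g_k=f_k(h)$, where $f_k\ge0$ is continuous and is nonzero exactly on $I_k$. The $g_k$ are nonzero, positive and pairwise orthogonal. Since $A$ is prime, we can choose
$$v_n\in g_{2n}\,A\,g_{2n+1}\qquad\text{with }\|v_n\|=1 .$$
Orthogonality of the $g_k$ gives (a) and (b). Since $g_kh=g_k\min(h,2^{-k})$, both $\|v_nh\|$ and $\|v_n^*h\|$ are at most $4^{-n}$. This gives (c), with the dense set $hA$.

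From now on we use only (a)–(c). By (c), boundedness and taking adjoints,
$$\|v_nd\|,\ \|v_n^*d\|,\ \|dv_n\|\longrightarrow0\qquad\text{for every }d\in A. \tag{1}$$

### Step 2. The family

Reindex the sequence as $(v_s)$, where $s$ runs over the countable set of finite binary strings. For $v=v_s$, put
$$w=\tfrac1{\sqrt2}(v+v^*v),\qquad p=vv^*,\qquad q=ww^* .$$
(If $v$ is the matrix unit $e_{12}\in M_2(\mathbb C)$, then $p$ and $q$ project onto the lines through $(1,0)$ and $(1,1)$.) From $v^2=0$ we get
$$w^*w=\tfrac12\big(v^*v+(v^*v)^2\big),\qquad vp=0,\qquad vw=\tfrac1{\sqrt2}\,pv,\qquad w^*p=\tfrac1{\sqrt2}\,v^*p. \tag{2}$$
Thus $p$ and $q$ are positive of norm one, and $v[q,p]v=(vw)(w^*p)v=\frac12p^3v$. Since $\|p^3v\|^2=\|p^7\|=1$,
$$\|v[q,p]v\|=\tfrac12 . \tag{3}$$

Write $c_s^0=p$ and $c_s^1=q$. These elements lie in $C^*(v_s)$, and their definitions give
$$\|c_s^ia\|\le\|v_sa\|+\|v_s^*a\|\qquad(a\in A). \tag{4}$$
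For $x\in\{0,1\}^{\mathbb N}$, let $x|n=(x(0),\dots,x(n-1))$ and define
$$\boxed{\;a_x=\sum_{n=0}^\infty c_{x|n}^{\,x(n)}\;}$$
The summands are orthogonal by (b), so the partial sums are positive contractions. By (c) and (4), they converge strictly to a positive contraction $a_x\in M(A)$.

If $x\ne y$, then $x$ and $y$ share only finitely many initial segments. By (b), $a_xa_y$ is then a finite sum of elements of $A$, so $\pi(a_x)\pi(a_y)=0$.

Let $c_n$ be the $n$-th summand of $a_x$. For every $d\in A$, (1) and (4) give
$$\|a_x+d\|\ge\|c_n(a_x+d)\|\ge\|c_n^2\|-\|c_nd\|\longrightarrow1 .$$
Hence $\|\pi(a_x)\|=1$. This proves part 1.

### Step 3. Lifts do not commute

Let $U$ be uncountable, and let $b_x=a_x+d_x$ with $d_x\in A$, for $x\in U$. Fix $\varepsilon>0$. By (1), for each $x\in U$ there is $n_x$ such that
$$\|v_sd_x\|\le\varepsilon\quad\text{and}\quad\|d_xv_s\|\le\varepsilon\qquad\text{whenever $s$ has length at least }n_x .$$
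There are only countably many finite strings, so two distinct $x,y\in U$ satisfy $x|n_x=y|n_y$. Their longest common initial segment $s$ has length at least $n_x=n_y$. We may assume that $x$ continues $s$ with $0$ and $y$ continues it with $1$.

Let $v,p,q$ be the elements at the node $s$. By (b),
$$va_x=vp,\qquad a_xv=pv,\qquad va_y=vq,\qquad a_yv=qv .$$
So, by (3), the element
$$v[a_y,a_x]v=(va_y)(a_xv)-(va_x)(a_yv)$$
has norm $\frac12$. The four factors on the right are contractions, and each moves by at most $\varepsilon$ when $a_x,a_y$ are replaced by $b_x,b_y$. Therefore
$$\|[b_y,b_x]\|\ \ge\ \|v[b_y,b_x]v\|\ \ge\ \tfrac12-2(2\varepsilon+\varepsilon^2).$$
As $\varepsilon$ was arbitrary, this proves part 2. ∎

## 3. Projections

If every $v_n$ is a partial isometry, then $w^*w=v^*v$ is a projection by (2). All the $c_s^i$, and hence all the $a_x$, are then projections. So it suffices to choose partial isometries in Step 1.

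Suppose that every nonzero hereditary C\*-subalgebra of $A$ contains a nonzero projection. This holds if $A$ has real rank zero, since hereditary subalgebras then have approximate units of projections [4, Theorem 2.6].

Take $u\in g_{2n}Ag_{2n+1}$ of norm one. Let $e$ be a nonzero projection in the hereditary subalgebra generated by $(u^*u-\frac12)_+$, and put $z=\max(u^*u,\frac12)^{-1/2}\in M(A)$. The function $t/\max(t,\frac12)$ equals $1$ for $t\ge\frac12$, so $ez^2u^*u=e$. Hence $v_n=uze$ satisfies
$$v_n^*v_n=e,\qquad v_n=u\,(zez^2u^*)\,u\in g_{2n}Ag_{2n+1}.$$
This completes the proof of Theorem 1. ∎

## 4. Two further consequences

Steps 2 and 3 apply to any C\*-algebra containing a sequence with (a)–(c). Vaccaro [9, Section 4] asks about algebras with a primitive, non-unital, σ-unital corner, such as the compact operators on a nonseparable Hilbert space. These contain such a sequence.

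**Corollary 2.** *Let $A$ be a C\*-algebra and $P\in M(A)$ a projection such that $PAP$ is prime, non-unital and σ-unital. Then there are positive contractions $a_x\in M(A)$ satisfying parts 1 and 2 of Theorem 1.*

*Proof.* Carry out Step 1 in $B=PAP$, with $h$ strictly positive in $B$. Then (a) and (b) hold, and the series in (c) converges for all $a\in hA+(1-P)A$. This subspace is dense in $A$, because for every $a\in A$,
$$Pa=\lim_k\,(Paa^*P)^{1/k}Pa\in\overline{BA}\subseteq\overline{hA}.$$
Now apply Steps 2 and 3. ∎

For σ-unital algebras, primeness can be replaced by a necessary and sufficient condition. Here we use Kaplansky's theorem that every noncommutative C\*-algebra contains a nonzero element of square zero [5, 2.12.21].

**Corollary 3.** *Let $A$ be non-unital and σ-unital. If $Q(A)$ is noncommutative, there are positive contractions $a_x\in M(A)$ satisfying parts 1 and 2 of Theorem 1. If $Q(A)$ is commutative, it is the image under $\pi$ of a commutative C\*-subalgebra of $M(A)$.*

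*Proof.* Let $h$ be strictly positive. For $0\le\alpha<\beta$, put $g_{\alpha,\beta}=(h-\alpha)_+(\beta-h)_+$ and $A_{\alpha,\beta}=\overline{g_{\alpha,\beta}Ag_{\alpha,\beta}}$.

*Case 1: some $A_{0,\beta}$ is commutative.* Let $k=(\beta-h)_+\in M(A)$, so that $g_{0,\beta}=kh$. Then $[kak,kbk]=0$ for all $a,b\in hAh$. Since $hAh$ is strictly dense in $M(A)$, this identity extends, one variable at a time, to all $a,b\in M(A)$. As $\pi(k)=\beta1$, the commutative algebra $\overline{kM(A)k}$ maps onto $Q(A)$. In particular, $Q(A)$ is commutative.

*Case 2: no $A_{0,\beta}$ is commutative.* For each $\beta$ we have $g_{\alpha,\beta}\to g_{0,\beta}$ in norm as $\alpha\to0$, so $A_{\alpha,\beta}$ is noncommutative for all small $\alpha$. Hence there is a decreasing sequence $0<\beta_n\le2^{-n}$ such that every $A_{\beta_{n+1},\beta_n}$ is noncommutative. These algebras are pairwise orthogonal. By Kaplansky's theorem, the $n$-th one contains a norm-one element $v_n$ with $v_n^2=0$. As in Step 1, $\|v_nh\|$ and $\|v_n^*h\|$ are at most $2^{-n}$. So (a)–(c) hold, and Steps 2 and 3 give the family.

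It remains to see that $Q(A)$ is noncommutative in Case 2. By (a)–(c), the series $V=\sum_nv_n$ converges strictly and $V^2=0$. Since $\|v_n^*V\|=1$ for all $n$, (1) shows that $V\notin A$. Thus $\pi(V)$ is a nonzero element of square zero, which a commutative C\*-algebra cannot contain. ∎
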